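\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\delay}{\operatorname{delay}}

\title{Combinatorial Markets with Covering Constraints:\\ Equilibria from $2n$ Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Devanur, Garg, Mehta, Vazirani and Yazdanbod proved that an equilibrium of a market with covering constraints can be computed in polynomial time under two conditions, extensibility and sufficient demand. We give a short proof that uses only LP duality and the polynomial time solvability of linear programs. For $n$ agents, our equilibrium prices are a non-negative combination of the dual solutions of at most $n$ linear programs in which budgets do not appear. Each coefficient is found by one more linear program. The proof needs no submodular minimization, binary search or perturbation. It also shows that the sufficient demand condition can be dropped.
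\end{abstract}

\section{Introduction}

Prices can divide scarce resources among agents who each have a fixed task to finish. A job needs a certain amount of machine time, or a sender must route a certain amount of flow, and each is willing to spend her budget on finishing sooner. At a market equilibrium, everyone buys the fastest bundle she can afford and no resource is over-demanded.

Devanur, Garg, Mehta, Vazirani and Yazdanbod \cite{DGMVY} modeled this situation by markets with \emph{covering constraints}. The equilibrium prices of such a market may form a non-convex set. Their main result (Theorem 2 of \cite{DGMVY}) is that an equilibrium can still be found in polynomial time if the market satisfies \emph{extensibility} and \emph{sufficient demand}.

Their proof, the only one we know of, takes more than a dozen lemmas. It gives each agent a weight, raises the weights, and freezes groups of agents as they run out of money. Farkas' lemma shows that the dual prices can follow the weights without disturbing the frozen agents, and a perturbation makes these prices unique. Each group is located by submodular minimization inside a binary search. Finally, a potential function argument shows that some allocation fits all the budgets.

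We keep the plan of raising prices and freezing agents, and carry it out with two observations.
\begin{enumerate}
\item \emph{Prices can be added.} Let $T$ be the set of agents not yet frozen. Take the dual prices of the program that minimizes the total delay of $T$, with all other agents removed. Adding a multiple of this one vector to the current prices costs the frozen agents nothing. So the prices are given by an explicit formula and move along a straight line in each iteration.
\item \emph{The step length is a linear program.} After a change of variable, the longest step for which some allocation still fits the budgets is the solution of an LP. Its primal solution is that allocation, and its dual solution names the agents to freeze.
\end{enumerate}
The first observation replaces the analysis of parameterized dual solutions. The second replaces submodularity, the binary search and the potential function. Sufficient demand plays no role in either.

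\paragraph{Organization.}
Section \ref{sec:model} gives the model and the theorem. Section \ref{sec:sched} illustrates the two observations on a single machine. Section \ref{sec:alg} presents the algorithm and the five lemmas of its analysis, and Section \ref{sec:ex} has examples. Appendix \ref{app:rel} discusses related work, including what we take from it. The lemmas are proved in full in Appendix \ref{app:proofs}.

\section{Model and Main Results}\label{sec:model}

The model is that of \cite{DGMVY}. There is a set $A$ of $n$ agents and a finite set $G$ of divisible goods, each with supply $1$. Agent $i$ has a budget $m_i>0$, a delay vector $d_i\in\R_+^G$, and a polyhedron of acceptable bundles
\[
P_i=\Big\{z\in\R_+^G:\ \sum_{j\in G}a_{ijh}z_j\ge r_{ih}\ \text{ for all } h\in C\Big\}.
\]
The coefficients $a_{ijh}$ may have either sign, and all data are rational. Budgets have to be positive, in \cite{DGMVY} as here, since otherwise an equilibrium need not exist (Section \ref{sec:ex}).

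An allocation $X=(x_i)_{i\in A}$, with $x_i\in\R_+^G$, is \emph{supply respecting} if $\sum_i x_{ij}\le1$ for every good $j$. Let $\F$ be the polytope of supply respecting allocations with $x_i\in P_i$ for all $i$. An allocation $X\in\F$ and prices $p\in\R_+^G$ form a \emph{market equilibrium} if
\begin{enumerate}
\item each $x_i$ minimizes $d_i\cdot z$ over $\{z\in P_i:\ p\cdot z\le m_i\}$, and
\item every good with a positive price is fully allocated.
\end{enumerate}

\subsection{Efficient computation}

For $T\subseteq A$, write $\delay_T(X)=\sum_{i\in T}d_i\cdot x_i$. Let $c(T)$ be the least total delay that $T$ can achieve with the market to itself:
\begin{equation}\tag{LP$(T)$}\label{eq:lpt}
c(T)=\min\Big\{\sum_{i\in T}d_i\cdot x_i:\ \ x_i\in P_i\ \ (i\in T),\quad \sum_{i\in T}x_{ij}\le1\ \ (j\in G)\Big\}.
\end{equation}
In particular $c(\emptyset)=0$. A supply respecting allocation $X$ is \emph{jointly optimal for} $T$ if $(x_i)_{i\in T}$ is an optimal solution of \ref{eq:lpt}. Thus every $X\in\F$ has $\delay_T(X)\ge c(T)$, with equality exactly when $X$ is jointly optimal for $T$.

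\begin{definition}[Extensibility \cite{DGMVY}]
Whenever $X$ is jointly optimal for a set $S\subsetneq A$ and $i\notin S$, some allocation is jointly optimal for $S\cup\{i\}$ and gives every agent of $S$ the same delay as $X$ does.
\end{definition}

\begin{definition}[Sufficient demand \cite{DGMVY}]
For each agent $i$, every minimizer of $d_i\cdot z$ over $P_i$ contains more than one unit of some good.
\end{definition}

\begin{theorem}[Extensibility suffices]\label{thm:main}
A market equilibrium of any market satisfying extensibility can be computed in polynomial time, by solving at most $2n$ linear programs together with their duals. If the market also satisfies sufficient demand, then every agent spends her whole budget in this equilibrium.
\end{theorem}

This contains Theorem 2 of \cite{DGMVY}, which assumes both conditions. We do not revisit the separate results of that paper on existence under strong feasibility and on incentives.

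\subsection{Applications}

Extensibility is verified in \cite{DGMVY} for scheduling with several machine types, for a laminar form of restricted assignment, and for flows with a common source and sink in series-parallel networks. Theorem \ref{thm:main} applies to all of these, however small the agents' requirements are.

\section{Scheduling on a single machine}\label{sec:sched}

This section is only for intuition, and the proof does not depend on it. The goods are time slots $j=1,2,\dots$, and slot $j$ has delay $j$. Agent $i$ needs an integer number $r_i$ of slots. Write $r(S)=\sum_{i\in S}r_i$ and $m(S)=\sum_{i\in S}m_i$.

A jointly optimal allocation for $T$ fills the first $r(T)$ slots with the agents of $T$. One dual solution of \ref{eq:lpt} prices the slots by the ramp
\begin{equation}\label{eq:ramp}
q^T_j=\max\{0,\ r(T)+1-j\}.
\end{equation}
Delay plus price is constant on these slots, and the price is zero on all later slots. A non-negative combination of ramps is a piecewise linear, convex and decreasing curve, which is the shape of the equilibrium prices in \cite{DGMVY}.

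Suppose the agents outside $T$ are frozen in the later slots, and slot $r(T)+1$ has price $p_{\rm low}$. Adding a multiple of $q^T$ steepens the curve over the first $r(T)$ slots and leaves the other prices alone. If the slope becomes $-1/t$, a bundle $y_i$ in these slots costs $p_{\rm low}r_i+(q^T\cdot y_i)/t$. It is therefore affordable exactly when
\[
q^T\cdot y_i\le t\,b_i,\qquad\text{where } b_i=m_i-p_{\rm low}r_i .
\]
This condition is linear in $(y_i,t)$, so the steepest affordable slope is found by an LP that minimizes $t$. Its value turns out to be
\[
\frac1t=\min_{\emptyset\ne S\subseteq T}\ \frac{2\,(m(S)-p_{\rm low}\,r(S))}{r(S)\,(r(S)+1)},
\]
which is the quantity that \cite{DGMVY} computes by binary search and submodular minimization. The support of the LP's dual solution is a minimizing set $S$. We freeze $S$ and continue with $T\setminus S$.

\section{Algorithm under Extensibility}\label{sec:alg}

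From now on the market satisfies extensibility. We use linear programming in the following standard form, in which the multipliers are entries of an optimal dual solution.

\begin{fact}[LP duality and polynomial time solvability; see \cite{Sch}]
Let $Q$ be a polyhedron given by rational inequalities. Suppose a rational linear function $f$ attains a minimum over the points of $Q$ that satisfy further rational affine constraints, each of the form $g_s(z)\le0$ or $g_s(z)=0$. Then one can compute in polynomial time an optimal solution and multipliers $\pi_s$, non-negative for the inequalities, such that every optimal solution $z$ minimizes $f+\sum_s\pi_sg_s$ over $Q$ and has $\pi_sg_s(z)=0$ for all $s$.
\end{fact}

Extensibility enters only through the first lemma, a greedy property that also appears in \cite{DGMVY}.

\begin{lemma}\label{lem:greedy}
The polytope $\F$ is non-empty. If $X$ minimizes $\sum_i\omega_i\,d_i\cdot x_i$ over $\F$ for positive weights $\omega_i$, then $X$ is jointly optimal for the set of agents of largest weight.
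\end{lemma}

In particular, \ref{eq:lpt} is feasible for every $T$, and it is clearly bounded. Let $q^T\in\R_+^G$ be the multipliers that the Fact provides for its supply constraints, with $Q=\prod_{i\in T}P_i$. For $i\in T$ put
\[
u_i^T=\min_{z\in P_i}\ (d_i+q^T)\cdot z .
\]
Neither $q^T$ nor $u^T$ involves the budgets. The second lemma says that, under $q^T$, the agents of $T$ trade delay for money one for one and the others pay nothing.

\begin{lemma}\label{lem:price}
Let $X\in\F$ be jointly optimal for $T$. Then every good with $q^T_j>0$ is fully allocated to the agents of $T$, and
\[
q^T\cdot x_i=u_i^T-d_i\cdot x_i\quad(i\in T),\qquad\qquad q^T\cdot x_i=0\quad(i\notin T).
\]
\end{lemma}

The algorithm maintains an allocation $X$, a set $T$ of active agents, prices $p$, and the sum $\lambda$ of the step lengths taken so far. Agents outside $T$ are \emph{frozen}. An iteration moves from $p$ to $p+\mu q$, where $q=q^T$, and from $X$ to a new allocation $Y$.

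The payment $(p+\mu q)\cdot y_i$ is bilinear in $\mu$ and $Y$. However, Lemma \ref{lem:price} will show that for an active agent, $(p-\lambda q)\cdot y_i$ is the same in all the allocations that we consider. Set
\begin{equation}\label{eq:b}
b_i=m_i-(p-\lambda q)\cdot x_i\quad(i\in T),\qquad\qquad t=\frac1{\lambda+\mu}.
\end{equation}
Her budget constraint then becomes $q\cdot y_i\le t\,b_i$. This leads to the following \emph{step LP}: minimize $t$ over $Y\in\F$ and $t\in\R$, subject to
\begin{align}
\delay_T(Y)&=c(T),\tag{S1}\label{s1}\\
d_i\cdot y_i&=d_i\cdot x_i&&(i\notin T),\tag{S2}\label{s2}\\
u_i^T-d_i\cdot y_i&\le t\,b_i&&(i\in T).\tag{S3}\label{s3}
\end{align}

\begin{algorithm}[h]
\caption{Equilibrium by adding dual prices}\label{alg}
\begin{algorithmic}[1]
\State $T\gets A$, \ $p\gets0$, \ $\lambda\gets0$, \ $X\gets$ an optimal solution of LP$(A)$
\While{$T\ne\emptyset$ and $q^T\ne0$}
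\State With $q=q^T$ and $b_i$ as in \eqref{eq:b}, solve the step LP
\State Let $(Y,t)$ be the solution, and let $(\pi_i)_{i\in T}$ be the multipliers of \eqref{s3}
\State $\mu\gets1/t-\lambda$, \ $p\gets p+\mu q$, \ $\lambda\gets1/t$
\State $X\gets Y$, \ $T\gets\{i\in T:\ \pi_i=0\}$
\EndWhile
\State Output $X$ and $p$
\end{algorithmic}
\end{algorithm}

Let $T_k$ be the set $T$ when the loop condition is tested for the $k$th time. Abbreviate $q^k=q^{T_k}$ and $u^k=u^{T_k}$, and let $\mu_k$ be the value of $\mu$ in iteration $k$. At the $k$th test we have
\[
A=T_1\supseteq\dots\supseteq T_k,\qquad p=\sum_{l<k}\mu_lq^l,\qquad \lambda=\sum_{l<k}\mu_l .
\]
The \emph{invariant} at this moment has three parts.
\begin{itemize}
\item[(I1)] $X$ lies in $\F$ and is jointly optimal for each of $T_1,\dots,T_k$.
\item[(I2)] $p\cdot x_i\le m_i$ for every agent, with equality if $i\notin T_k$.
\item[(I3)] $\mu_l\ge0$ for all $l<k$, and $\mu_1>0$ if $k>1$.
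\end{itemize}
It clearly holds for $k=1$. Steps of length zero are allowed, so we never need to find \emph{all} the agents who run out of money at the same time.

\begin{lemma}\label{lem:step}
Suppose the invariant holds at the $k$th test and the loop is entered. Then the step LP has an optimal solution with $t>0$, we have $T_{k+1}\subsetneq T_k$, and the invariant holds at the next test.
\end{lemma}

When the loop ends, the frozen agents have spent their money efficiently, and any remaining agents already have their favorite bundles.

\begin{lemma}\label{lem:eq}
The output of Algorithm \ref{alg} is a market equilibrium. Under sufficient demand, $p\cdot x_i=m_i$ for all $i$.
\end{lemma}

Each step LP is built from the solution of the previous one, so we must also rule out a compounding growth of the numbers.

\begin{lemma}\label{lem:size}
All numbers in Algorithm \ref{alg} have encoding length bounded by a fixed polynomial in the encoding length of the market.
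\end{lemma}

By Lemma \ref{lem:step}, the algorithm meets at most $n$ non-empty sets $T$. For each it solves \ref{eq:lpt} and at most one step LP. By Lemma \ref{lem:size} this takes polynomial time, and by Lemma \ref{lem:eq} the output is as claimed. This proves Theorem \ref{thm:main}.

\section{Examples}\label{sec:ex}

\paragraph{Non-existence with a zero budget.}
Take one agent with budget $0$, two goods with delays $1$ and $2$, and the constraint $z_1+z_2\ge2$. Extensibility and sufficient demand both hold. The only allocation in $\F$ is $(1,1)$. She can afford it only at zero prices, where she prefers $(2,0)$. So there is no equilibrium.

\paragraph{A run of the algorithm.}
Consider the single machine instance of \cite{DGMVY} with six agents, unit requirements and budgets $30,17,9,4,3,1$. It does not satisfy sufficient demand, since at zero prices each agent wants exactly one unit of the first slot. With the dual prices \eqref{eq:ramp}, the run is as follows.
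\begin{center}
\begin{tabular}{clllc}
$k$ & $T_k$ & $(b_i)_{i\in T_k}$ & $1/t$ & newly frozen\\\hline
1 & $\{1,\dots,6\}$ & $(30,17,9,4,3,1)$ & $1$ & $6$\\
2 & $\{1,\dots,5\}$ & $(29,16,8,3,2)$ & $5/3$ & $4,5$\\
3 & $\{1,2,3\}$ & $(77/3,\ 38/3,\ 14/3)$ & $14/3$ & $3$\\
4 & $\{1,2\}$ & $(21,8)$ & $8$ & $2$\\
5 & $\{1\}$ & $(13)$ & $13$ & $1$
\end{tabular}
\end{center}
The first six slots get prices $(30,17,9,\frac{13}3,\frac83,1)$, as in \cite{DGMVY}.

Other dual solutions can lead to other equilibria. With $q^T_j=\max\{0,r(T)-j\}$, the algorithm freezes $\{4,5,6\}$, then $\{2,3\}$, and stops because $q^{\{1\}}=0$. The prices are $(28,18,8,\frac{16}3,\frac83,0)$. Agent $1$ gets the first slot and has money left over.

\appendix

\section{Related work on markets and sequential linear programs}\label{app:rel}

\paragraph{Markets with covering constraints:}
From \cite{DGMVY} we take the model, the order in which agents are frozen, and the idea of leaving the prices of their goods unchanged. Our Lemma \ref{lem:greedy} is essentially the first part of their Lemma 1. The use of complementary slackness in our Lemmas \ref{lem:price} and \ref{lem:eq} parallels their Theorem 3, which describes equilibria by weighted optimization in the tradition of Negishi \cite{Neg}. We prove all of these from scratch. What is new is the formula $p=\sum_l\mu_lq^l$, which replaces their Lemma 3, and the step LP, which replaces their Lemmas 2, 4, 5 and 6.

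\paragraph{Other equilibrium algorithms:}
Raising prices until a set goes tight and then freezing it is a familiar scheme \cite{DPSV,JV}. For Fisher markets with general linear constraints, Jalota et al.\ \cite{JPQY} study the structure of equilibria and iterative methods. Garg, Tao and V\'egh \cite{GTV} compute approximate equilibria under constrained utilities when the number of agents or goods is fixed.

\paragraph{Greedy structure and max-min fairness:}
Extensibility resembles the strong conservation laws of Shanthikumar and Yao \cite{SY}. Lemma \ref{lem:greedy} is the usual argument behind the greedy algorithm of Edmonds \cite{Edm}, whose dual solution is also built from a chain of sets. Using the dual of a min-max LP to choose which variables to fix is a known technique for lexicographic optimization; see Nace and Orlin \cite{NO} and Section 4 of \cite{GGSV}. Here the multipliers have a second use, which is to certify that the allocation is jointly optimal for the agents that remain active.

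\section{Missing Proofs and Details of Section \ref{sec:alg}}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:greedy}]
Start from the empty set and add the agents one at a time, in order of non-increasing weight. Extensibility never changes the delay of an agent already added. So we obtain an allocation $Z\in\F$ that is jointly optimal for every prefix of this order.

Let $w_1>\dots>w_s$ be the distinct weights, put $w_{s+1}=0$, and let $L_g=\{i:\omega_i\ge w_g\}$. Every $X\in\F$ satisfies
\[
\sum_i\omega_i\,d_i\cdot x_i=\sum_{g=1}^s(w_g-w_{g+1})\delay_{L_g}(X)\ \ge\ \sum_{g=1}^s(w_g-w_{g+1})\,c(L_g).
\]
Each $L_g$ is a prefix, so $Z$ attains equality. Hence so does any minimizer $X$, which forces $\delay_{L_1}(X)=c(L_1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:price}]
The bundles $(x_i)_{i\in T}$ are optimal for \ref{eq:lpt}. By the Fact, they minimize $\sum_{i\in T}(d_i+q^T)\cdot x_i$ over $\prod_{i\in T}P_i$. This problem separates by agent, so $(d_i+q^T)\cdot x_i=u_i^T$ for each $i\in T$. The Fact also gives $\sum_{i\in T}x_{ij}=1$ whenever $q_j^T>0$. Nothing of such a good is left for an agent $i\notin T$, so $q^T\cdot x_i=0$.
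\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Write $T=T_k$ and $q=q^k$, and let $X,p,\lambda$ have their values at the $k$th test.

\medskip\noindent\emph{Payments.}
Let $Y\in\F$ satisfy \eqref{s1} and \eqref{s2}, as $X$ itself does. For $l\le k$, the set $T_l$ consists of $T$ and some frozen agents, so $\delay_{T_l}(Y)=\delay_{T_l}(X)=c(T_l)$. Thus $Y$ is jointly optimal for $T_1,\dots,T_k$, and Lemma \ref{lem:price} applies to $Y$ and each of these sets.

A frozen agent $i$ has the same delay in $X$ and $Y$, hence the same payment under each $q^l$. By (I2) and Lemma \ref{lem:price},
\begin{equation}\label{eq:frozen}
p\cdot y_i=p\cdot x_i=m_i\quad\text{and}\quad q\cdot y_i=0\qquad(i\notin T).
\end{equation}
An active agent lies in every $T_l$, so $(q^l-q^k)\cdot y_i=u_i^l-u_i^k$. Therefore
\begin{equation}\label{eq:active}
(p-\lambda q)\cdot y_i=\sum_{l<k}\mu_l\,(u_i^l-u_i^k)=m_i-b_i\qquad(i\in T),
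\end{equation}
where the last equality is the case $Y=X$ of the first. Moreover, \eqref{s3} says that $q\cdot y_i\le t\,b_i$.

\medskip\noindent\emph{The optimum.}
By \eqref{eq:b} and (I2), $b_i\ge\lambda\,q\cdot x_i\ge0$. If $k>1$, then $\lambda>0$ and $(X,1/\lambda)$ is feasible. If $k=1$, then $b_i=m_i>0$ and $(X,t)$ is feasible for large $t$. Since $q\neq0$, Lemma \ref{lem:price} shows that every feasible point satisfies
\[
0<\sum_jq_j=\sum_{i\in T}q\cdot y_i\le t\sum_{i\in T}b_i .
\]
So $t$ is bounded below by a positive constant, and an optimal solution exists. Let $(Y,t)$ now be the one computed. Then $\mu_k=1/t-\lambda$ is non-negative, and it is positive if $k=1$. This gives (I3).

\medskip\noindent\emph{Budgets.}
At the new prices $p+\mu_kq=(p-\lambda q)+q/t$, a frozen agent pays $m_i$ by \eqref{eq:frozen}. By \eqref{eq:active}, an active agent pays
\[
m_i-b_i+(q\cdot y_i)/t\ \le\ m_i .
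\]
Equality holds if $\pi_i>0$, because then \eqref{s3} is tight. This gives (I2).

\medskip\noindent\emph{The next active set.}
Apply the Fact with $Q=\F\times\R$. Let $\nu$ be the multiplier of \eqref{s1}, let $\omega_i$ for $i\notin T$ be those of \eqref{s2}, and put $\omega_i=\nu-\pi_i$ for $i\in T$. Then $(Y,t)$ minimizes
\[
t\,\Big(1-\sum_{i\in T}\pi_ib_i\Big)+\sum_{i\in A}\omega_i\,d_i\cdot y_i
\]
over $\F\times\R$. Since $t$ ranges over all of $\R$, its coefficient must vanish:
\begin{equation}\label{eq:norm}
\sum_{i\in T}\pi_ib_i=1 .
\end{equation}
Hence some $\pi_i$ is positive, and $T_{k+1}\subsetneq T_k$.

Over $\F$, the allocation $Y$ minimizes $\sum_i\omega_i\,d_i\cdot y_i$, and it also minimizes $\delay_A$ and $\delay_T$. So it remains a minimizer if we add any $M\ge0$ to all the weights and a further $M$ to the weights in $T$. For large $M$, all weights are positive and every active agent outweighs every frozen one. An active agent then has weight $2M+\nu-\pi_i$. Thus $T_{k+1}=\{i\in T:\pi_i=0\}$, if non-empty, is the set of agents of largest weight. By Lemma \ref{lem:greedy}, $Y$ is jointly optimal for $T_{k+1}$; for the empty set this is trivial. This gives (I1).
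\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:eq}]
Suppose the loop ends at the $k$th test. By the invariant, $X\in\F$, $p\ge0$, and every agent can afford her bundle. If $p_j>0$, then $q_j^l>0$ for some $l<k$, so good $j$ is fully allocated by Lemma \ref{lem:price}.

Let $i\notin T_k$, and let $z\in P_i$ satisfy $p\cdot z\le m_i=p\cdot x_i$. By Lemma \ref{lem:price} and the definition of $u_i^l$,
\[
q^l\cdot(z-x_i)\ge d_i\cdot(x_i-z)\ \text{ if }i\in T_l,\qquad\qquad q^l\cdot(z-x_i)\ge0\ \text{ if }i\notin T_l .
\]
Multiplying by $\mu_l$ and summing over $l<k$ gives
\[
0\ \ge\ p\cdot(z-x_i)\ \ge\ \Big(\sum_{l<k:\ i\in T_l}\mu_l\Big)\ d_i\cdot(x_i-z).
\]
The sum in parentheses is at least $\mu_1>0$. So $d_i\cdot x_i\le d_i\cdot z$, and $x_i$ is an optimal bundle.

If $i\in T_k$, then the loop ended because $q^k=0$. By Lemma \ref{lem:price}, $x_i$ minimizes $d_i\cdot z$ over all of $P_i$, so again it is an optimal bundle. Since $x_{ij}\le1$ for all $j$, this case cannot occur under sufficient demand. Under that condition $T_k=\emptyset$, and all budgets are spent by (I2).
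\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:size}]
Call a quantity \emph{small} if its encoding length is polynomial in that of the market, uniformly over the iterations. The program \ref{eq:lpt} contains only input data. So $c(T)$, $q^T$ and the computed solution are small, and by Lemma \ref{lem:price} so is $u^T$.

Let $Y$, $t$ and $b$ be as in iteration $k$, and put $S_k=T_k\setminus T_{k+1}$. Since $Y$ is jointly optimal for $T_1,\dots,T_{k+1}$, Lemma \ref{lem:price} shows that for $l\le k$ the number
\[
e_{kl}:=\sum_{i\in S_k}q^l\cdot y_i=\sum_{i\in S_k}u_i^l-c(T_k)+c(T_{k+1})
\]
is small. The agents of $S_k$ spend their budgets exactly, so
\[
\sum_{l\le k}e_{kl}\,\mu_l=\sum_{i\in S_k}m_i .
\]
Constraint \eqref{s3} is tight on $S_k$, so $e_{kk}=t\sum_{i\in S_k}b_i$. This is positive by \eqref{eq:norm} and $b\ge0$. Taken over all iterations, these equations form a non-singular triangular system of order at most $n$ with small entries. By Cramer's rule, every $\mu_k$ is small.

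It follows that $p$, $\lambda$ and $t$ are always small, and so is $b$ by \eqref{eq:active}. An agent frozen in iteration $k$ keeps the small delay $u_i^k-t\,b_i$ from then on. Thus all the data of every step LP are small, and hence so are the solution and multipliers computed for it.
\end{proof}

\end{document}
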